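\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Homsp}{\mathbf{Homsp}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\li}{\overrightarrow}
\newcommand{\ri}{\overleftarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Dynamical r-matrices, quasi-Poisson homogeneous spaces,\\
and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
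\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Karolinsky, Muzykin, Stolin
and Tarasov \cite[Theorem 8]{KMST}. We begin with its statement. Consider a
Lie group $G$, a closed connected subgroup $U$, their Lie algebras
$\g\supset\uu$, and an invariant tensor $\Omega\in S^2\g$. Every
$\rho\in\g\otimes\g$ with $\rho+\rho^{21}=\Omega$ makes $G$ a quasi-Poisson
Lie group. Suppose that
\begin{subequations}
\begin{gather}
\g=\uu\oplus\m\quad\text{for a subspace $\m$ with }[\uu,\m]\subset\m,
\label{red}\\
\Omega\in(\uu\otimes\uu)\oplus(\m\otimes\m).\label{split}
\end{gather}
\end{subequations}
The theorem says that evaluation at zero identifies the gauge classes of
classical dynamical r-matrices for $(\g,\uu)$ having symmetric part
$\Omega/2$ with the quasi-Poisson homogeneous structures on $G/U$. Earlier
results of this kind are due to Lu \cite{Lu} and to Karolinsky and Stolin
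\cite{KS}.

The hard part is to produce an r-matrix with a given value at zero. For this
\cite{KMST} relies on Etingof and Schiffmann \cite{ES}. They seek the
solution in a normal form built on the Alekseev--Meinrenken r-matrix
\cite{AM}, check by a long computation that the resulting overdetermined
system is compatible, and then show that its flows preserve a constraint
variety. Parmentier and Pujol \cite{PP} later found an explicit analytic
solution, under a compatibility hypothesis that covers the case
\eqref{red}--\eqref{split}. They use the double of a Lie quasi-bialgebra and
a generalization of the Alekseev--Meinrenken r-matrix. For $\Omega=0$,
Calaque \cite[\S3.2]{C} derived an $\hbar$-adic version of the classification
from $L_\infty$-quasi-isomorphisms.

Our proof differs in two respects. First, it needs no normal form, special
solution, double or $L_\infty$-morphism. We start from a constant and correct
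it degree by degree. A Bianchi identity shows that the leading term of the
error is closed, and the Poincar\'e lemma removes it. The same lemma gives
uniqueness. Secondly, condition \eqref{split} is never used, so the theorem
holds under \eqref{red} alone (Theorem \ref{main}). In that generality
\cite{KMST} obtains only an embedding. Unlike \cite{PP}, we get no closed
formula for the solution; the theorem does not require one.

The tools are known. The differential graded Lie algebra $L$ below, whose
Leibniz rule underlies Lemma \ref{bianchi}, and the homotopy in Lemma
\ref{poincare} appear in \cite[Propositions 1.1 and 2.1]{C}. Removing an
error by means of a Bianchi identity is a standard device, familiar from
Kuranishi theory and from Fedosov's construction \cite{F}. The uniqueness
argument follows \cite[Theorem 1]{ES}, and Proposition \ref{homog} condenses
\cite[Propositions 1 and 7]{KMST}. Our contribution is Proposition
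\ref{exist}: these tools alone settle existence, for every $\Omega$. None of
the results just cited is assumed.

The note is arranged as follows. Subsection \ref{defs} fixes notation, and
Subsection \ref{results} contains the whole proof. The statement of the
theorem presupposes that gauge transformations act on r-matrices; we check
this in Section \ref{gauge}, since one sign in our formula differs from the
one printed in \cite{ES,KMST}. Lie algebras are finite dimensional over
$\mathbb C$.

\section{Dynamical r-matrices and homogeneous structures}

\subsection{Definitions}\label{defs}

We regard $\ext^p\g$ as a subspace of $\g^{\otimes p}$, a wedge product of
vectors being the signed sum over all permutations. The Schouten bracket on
$\ext\g$ is
\[
[y_1\wedge\dots\wedge y_p,\,z_1\wedge\dots\wedge z_q]
=\sum_{i,j}(-1)^{i+j}[y_i,z_j]\wedge y_1\cdots\widehat{y_i}\cdots y_p
\wedge z_1\cdots\widehat{z_j}\cdots z_q .
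\]
It is symmetric on bivectors, the Jacobi identity gives $[[A,A],A]=0$ for a
bivector $A$, and
\begin{equation}\label{leib}
[x\wedge P,Q]=x\wedge[P,Q]+(-1)^pP\wedge[x,Q]
\qquad(x\in\g,\ P\in\ext^p\g).
\end{equation}

Fix an $\Ad G$-invariant $\Omega\in S^2\g$. (For connected $G$ this is just
$\g$-invariance. In general it is needed for $\pi_\rho$ below to be skew.)
Put $\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$ and
$Z=\frac14\CYB(\Omega)\in(\ext^3\g)^G$. For $A\in\ext^2\g$ one has the usual
identity
\begin{equation}\label{cyb}
\CYB(\Omega/2+A)=\tfrac12[A,A]+Z,
\end{equation}
the mixed terms cancelling in pairs by the invariance of $\Omega$.

Let $x_1,\dots,x_n$ be a basis of $\uu$. Write $\lambda_i=\lambda(x_i)$ for
the coordinates on $\uu^*$, and set $\partial_i=\partial/\partial\lambda_i$
and $c_{ij}=\lambda([x_i,x_j])$. Functions on the formal neighborhood $D$ of
$0\in\uu^*$ are power series in the $\lambda_i$. The symbol $O(k)$ stands for
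a series with no terms of degree less than $k$. A tensor-valued function $P$
is $\uu$-equivariant when
\begin{equation}\label{equiv}
[x_i,P]=-\sum_jc_{ij}\,\partial_jP\qquad(i=1,\dots,n).
\end{equation}

\begin{definition}
An equivariant $r:D\to\g\otimes\g$ with $r+r^{21}=\Omega$ is a
\emph{classical dynamical r-matrix} if
$\sum_i\Alt(x_i\otimes\partial_ir)+\CYB(r)=0$, where $\Alt$ is the sum over
cyclic permutations of the three factors.
\end{definition}

Denote by $L^p$ the space of equivariant functions $D\to\ext^p\g$. The
pointwise Schouten bracket and the operator
$d=\sum_ix_i\wedge\partial_i$ preserve $L=\bigoplus_pL^p$, and $d^2=0$. By
\eqref{cyb}, the r-matrices are the functions $r=\Omega/2+A$, where
$A\in L^2$ and
\[
F(A):=dA+\tfrac12[A,A]+Z=0.
\]
We call such an $A$ a \emph{solution}. For $P\in L^p$ let $\ev P$ be the
image of $P(0)$ in $\ext^p(\g/\uu)$. Note that $\ev dP=0$.

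The gauge group $\Map_0(D,G)^\uu$ consists of the equivariant maps $g:D\to G$
with $g(0)=e$, that is, of the maps $\exp f$ with $f\in L^1$, $f=O(1)$. It
acts on solutions (see Section \ref{gauge}) by
\begin{equation}\label{act}
A^g=\Ad_g\Bigl(A-\sum_ix_i\wedge\eta_i-\sum_{i,j}c_{ij}\,
\eta_i\otimes\eta_j\Bigr),\qquad\eta_i=g^{-1}\partial_ig,
\end{equation}
with $(A^g)^h=A^{hg}$. The set of orbits is the moduli space
$\mathcal M(\g,\uu,\Omega)$. Two consequences of \eqref{act} are immediate:
\begin{equation}\label{first}
\ev A^g=\ev A,\qquad
A^{\exp f}=A-df+O(k+1)\quad\text{if }f=O(k+1),\ k\ge0.
\end{equation}

Now let $\rho=\Omega/2+\Lambda$ with $\Lambda\in\ext^2\g$. Write $\li P$ and
$\ri P$ for the left and right invariant multivector fields on $G$ with value
$P$ at $e$. The quasi-Poisson Lie group $(G,\pi_\rho,\varphi)$ is given by
\[
\pi_\rho=\li\Lambda-\ri\Lambda,\qquad
\varphi=-\CYB(\rho)=-\tfrac12[\Lambda,\Lambda]-Z.
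\]
Let $p:G\to X=G/U$ be the projection, and put $P_X=p_*\ri P$. For $g\in G$
and $x\in X$, let $l_g:X\to X$ be the action of $g$ and $o_x:G\to X$ the
orbit map of $x$.

\begin{definition}
The set $\Homsp(G,\pi_\rho,\varphi,U)$ of \emph{quasi-Poisson homogeneous
structures} consists of the bivector fields $\pi$ on $X$ such that
\begin{subequations}
\begin{gather}
\pi(gx)=(l_g)_*\pi(x)+(o_x)_*\pi_\rho(g)\quad\text{for all $g$ and $x$},
\label{H1}\\
\tfrac12[\pi,\pi]=\varphi_X.\label{H2}
\end{gather}
\end{subequations}
\end{definition}

Since $U$ is connected, every $B\in(\ext^2\g)^\uu$ defines a bivector field
$\pi_B=p_*(\li B-\ri\Lambda)$ on $X$. In \cite{KMST} it is denoted by
$\pi^\rho_b$, where $b=\Omega/2+B$. We also view $B$ as a constant element of
$L^2$.

\subsection{Proof of the correspondence}\label{results}

Throughout this subsection we assume \eqref{red}.

\begin{proposition}\label{homog}
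The set $\Homsp(G,\pi_\rho,\varphi,U)$ consists of the fields $\pi_B$ with
$B\in(\ext^2\g)^\uu$ and $\ev F(B)=0$. Moreover, $\pi_B=\pi_{B'}$ if and only
if $\ev B=\ev B'$.
\end{proposition}

\begin{proof}
We have $(o_x)_*\pi_\rho(g)=(l_g)_*\Lambda_X(x)-\Lambda_X(gx)$, so \eqref{H1}
says that $\pi+\Lambda_X$ is $G$-invariant. An invariant bivector field on
$X$ is determined by its value at the base point, which lies in
$(\ext^2(\g/\uu))^\uu\cong(\ext^2\m)^\uu$. The field
$\pi_B+\Lambda_X=p_*\li B$ is the one with value $\ev B$. Hence the $\pi_B$
are exactly the fields satisfying \eqref{H1}, and the second claim follows.

Left and right invariant fields commute, and $\li Z=\ri Z$. Therefore
\[
\tfrac12[\li B-\ri\Lambda,\li B-\ri\Lambda]
=\tfrac12\li{[B,B]}-\tfrac12\ri{[\Lambda,\Lambda]}
=\li{F(B)}+\ri\varphi .
\]
Applying $p_*$, we see that $\pi_B$ satisfies \eqref{H2} if and only if
$\ev F(B)=0$.
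\end{proof}

\begin{lemma}[Bianchi identity]\label{bianchi}
For every $A\in L^2$ we have $dF(A)=[F(A),A]$.
\end{lemma}

\begin{proof}
By \eqref{leib} and \eqref{equiv},
\[
[dA,A]=\sum_i\bigl(x_i\wedge[\partial_iA,A]+\partial_iA\wedge[x_i,A]\bigr)
=\tfrac12d[A,A]-\sum_{i,j}c_{ij}\,\partial_iA\wedge\partial_jA .
\]
The last sum vanishes, because $c_{ij}$ is skew and bivectors commute. Thus
$dF(A)=\frac12d[A,A]=[dA,A]$. This equals $[F(A),A]$, since $[[A,A],A]=0$
and, by the invariance of $Z$, also $[Z,A]=0$.
\end{proof}

\begin{lemma}[Poincar\'e lemma]\label{poincare}
Let $p\ge1$, $k\ge0$ and $P\in L^p$. If $P=O(k)$, $dP=O(k)$ and $\ev P=0$,
then $P=dQ+O(k+1)$ for some $Q\in L^{p-1}$ with $Q=O(k+1)$.
\end{lemma}

\begin{proof}
On the algebra $\ext\g\otimes\mathbb C[\lambda_1,\dots,\lambda_n]$, the
operator $d$ is the odd derivation with $d\lambda_i=x_i$ and $d\g=0$. Let
$\iota$ be the odd derivation with $\iota x_i=\lambda_i$, $\iota\lambda_i=0$
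and $\iota\m=0$. By \eqref{red}, it commutes with the action of $\uu$. Give
weight $1$ to the $x_i$ and $\lambda_i$, and weight $0$ to $\m$. Both $d$ and
the action of $\uu$ preserve weight. The derivation $d\iota+\iota d$ is
multiplication by the weight, as one sees on generators.

The part of $P$ of degree $k$ in $\lambda$ is closed, because $dP=O(k)$. So
its components $P_w$ of weight $w$ are closed and equivariant, and $P_0=0$
because $\ev P=0$. Take $Q=\sum_{w>0}w^{-1}\iota P_w$.
\end{proof}

\begin{proposition}\label{exist}
If $B\in(\ext^2\g)^\uu$ and $\ev F(B)=0$, then there is a solution $A$ with
$A(0)=B$.
\end{proposition}

\begin{proof}
We construct $A_k\in L^2$ with $F(A_k)=O(k)$, starting from $A_0=B$. Given
$A_k$, put $P=F(A_k)$. Then $dP=[P,A_k]=O(k)$ by Lemma \ref{bianchi}. Also
$\ev P=0$: this is the hypothesis if $k=0$, and is trivial if $k>0$. Take $Q$
from Lemma \ref{poincare} and set $A_{k+1}=A_k-Q$. Then
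\[
F(A_{k+1})=(P-dQ)-[A_k,Q]+\tfrac12[Q,Q]=O(k+1).
\]
Since $A_{k+1}-A_k=O(k+1)$, the $A_k$ converge to some $A\in L^2$ with
$A(0)=B$, and $F(A)=\lim F(A_k)=0$.
\end{proof}

\begin{proposition}\label{unique}
Two solutions $A$, $A'$ with $\ev A=\ev A'$ are gauge equivalent.
\end{proposition}

\begin{proof}
We construct $g_k\in\Map_0(D,G)^\uu$ with $A^{g_k}-A'=O(k)$, starting from
$g_0=e$. Given $g_k$, put $P=A^{g_k}-A'$. Then $\ev P=0$ by \eqref{first}.
Subtracting the equations $F(A^{g_k})=0$ and $F(A')=0$, we get
\[
dP=-\tfrac12[P,A^{g_k}+A']=O(k).
\]
Take $Q\in L^1$ from Lemma \ref{poincare} and set $g_{k+1}=(\exp Q)g_k$. By
\eqref{first},
\[
A^{g_{k+1}}-A'=P-dQ+O(k+1)=O(k+1).
\]
Since $Q=O(k+1)$, the $g_k$ converge to some $g\in\Map_0(D,G)^\uu$, and
$A^g=A'$.
\end{proof}

\begin{theorem}\label{main}
Under the sole assumption \eqref{red}, the rule
$r=\Omega/2+A\mapsto\pi^\rho_{r(0)}=\pi_{A(0)}$ defines a bijection
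\[
\mathcal M(\g,\uu,\Omega)\longrightarrow\Homsp(G,\pi_\rho,\varphi,U).
\]
\end{theorem}

\begin{proof}
If $A$ is a solution, then $A(0)$ is $\uu$-invariant by \eqref{equiv}, and
$\ev F(A(0))=-\ev dA=0$. So, by Proposition \ref{homog} and \eqref{first},
$\pi_{A(0)}$ is a quasi-Poisson homogeneous structure that depends only on
the gauge class of $A$. In view of Proposition \ref{homog}, the map is
surjective by Proposition \ref{exist} and injective by Proposition
\ref{unique}.
\end{proof}

\begin{remark}
The tensor $\Omega$ enters only through $Z$. Thus Propositions \ref{exist}
and \ref{unique} hold for the equation $F(A)=0$ with any
$Z\in(\ext^3\g)^\g$.
\end{remark}

\begin{example}
Here is a case in which \eqref{split} fails for every choice of $\m$. Let
$\uu$ be the diagonal in $\g=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, and let
$\Omega$ be the difference of the Casimir tensors of the two summands.
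Condition \eqref{red} holds with $\m$ the first summand. The image of
$\Omega$ in $S^2(\g/\uu)$ is zero, so \eqref{split} would force
$\Omega\in\uu\otimes\uu$, although $\Omega$ is non-degenerate. Theorem
\ref{main} still applies. Since $(\ext^2\m)^\uu=0$ and $\ev Z=0$, each side
of the bijection is a single point.
\end{example}

\section{The gauge action}\label{gauge}

In this section we confirm the fact that was built into the definition of
$\mathcal M(\g,\uu,\Omega)$; compare \cite[Section 2]{ES}.

\begin{proposition}
Formula \eqref{act} defines an action of $\Map_0(D,G)^\uu$ on $L^2$, and this
action takes solutions to solutions.
\end{proposition}

\begin{proof}
Each term of \eqref{act} is skew and equivariant. The equivariance of $g$
reads $\Ad_g^{-1}x_i=x_i-\sum_jc_{ij}\eta_j$. Put
$\theta_i=\Ad_g^{-1}(h^{-1}\partial_ih)$, so that
$(hg)^{-1}\partial_i(hg)=\eta_i+\theta_i$. Then
\begin{align*}
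\Ad_{hg}^{-1}(A^g)^h
&=\Ad_g^{-1}A^g-\sum_i(\Ad_g^{-1}x_i)\wedge\theta_i
-\sum_{i,j}c_{ij}\,\theta_i\otimes\theta_j\\
&=A-\sum_ix_i\wedge(\eta_i+\theta_i)
-\sum_{i,j}c_{ij}(\eta_i+\theta_i)\otimes(\eta_j+\theta_j),
\end{align*}
that is, $(A^g)^h=A^{hg}$.

Next, for $f\in L^1$ and $A\in L^2$, formulas \eqref{leib} and \eqref{equiv}
give
\begin{align*}
[df,A]&=\sum_ix_i\wedge[\partial_if,A]
+\sum_{i,j}c_{ij}\,\partial_if\wedge\partial_jA,\\
[f,dA]&=\sum_ix_i\wedge[f,\partial_iA]
+\sum_{i,j}c_{ij}\,\partial_jf\wedge\partial_iA,
\end{align*}
whence $d[f,A]=[df,A]+[f,dA]$. Let $f=O(1)$ and $A_t=A^{\exp tf}$; the
Taylor coefficients of $A_t$ are polynomials in $t$. The group law gives
$\dot A_t=[f,A_t]-df$, and so
\[
\frac{\partial}{\partial t}F(A_t)=d\dot A_t+[\dot A_t,A_t]
=[f,dA_t]+[[f,A_t],A_t]=[f,F(A_t)].
\]
If $F(A)=0$, induction on the degree in $\lambda$ shows that $F(A_t)=0$ for
all $t$.
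\end{proof}

\begin{remark}
In \cite{ES,KMST} the term $\tau_g=\sum c_{ij}\,\eta_i\otimes\eta_j$ of
\eqref{act} is printed with a plus sign. It vanishes for abelian $\uu$, but
in general the sign has to be minus. Indeed, take
$\g=\uu=\mathfrak{sl}(2)\cong\uu^*$ with an orthonormal basis $x_i$, and let
$\Omega=0$, $A=0$, $g=\exp\lambda$. Then $-\sum x_i\wedge\eta_i$ and $\tau_g$
both equal $T+O(2)$, where $T=\sum c_{ij}\,x_i\otimes x_j$. With the plus
sign we would get $F(A^g)(0)=2\,dT\ne0$. The formulas \eqref{first} do not
depend on this sign.
\end{remark}

\end{document}
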